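# The strong local alignment limit without well-prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Vasseur derived the pressureless Euler system from a Vlasov equation with strong local alignment, assuming that the initial data become monokinetic in the limit. We prove the limit for data that are not close to monokinetic. We require an exponential velocity moment, bounded variation in velocity at almost every point, and a Lipschitz mean velocity. The solutions considered satisfy an $L^1$ admissibility inequality, and we show that such solutions exist globally. For smooth data we also prove uniqueness, strong convergence of the density and velocity with all derivatives, and the exact rate of convergence of the velocity. We identify the limiting velocity profile as well.

## 1. Introduction and results

Let $d\ge1$, $\lambda\ge0$, $0<\varepsilon\le1$ and $\kappa=\lambda+1/\varepsilon$. On $\mathbb R^d_x\times\mathbb R^d_v$ we study
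$$
\partial_tf+v\cdot\nabla_xf-\lambda\nabla_v\cdot(vf)+\frac1\varepsilon\nabla_v\cdot\big((u_f-v)f\big)=0. \tag{1.1}
$$
Here $\rho_f=\int f\,dv$, $j_f=\int vf\,dv$ and $u_f=j_f/\rho_f$, with $u_f=0$ where $\rho_f=0$. For a solution $f^\varepsilon$ we write $\rho^\varepsilon,u^\varepsilon$. The expected limit as $\varepsilon\to0$ is
$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u=-\lambda u. \tag{1.2}
$$

For $\rho_0\in L^1$ and $u_0\in W^{1,\infty}$, put
$$
X_t(y)=y+u_0(y)\int_0^te^{-\lambda s}ds,\qquad J_t=DX_t.
$$
Let $T_*\in(0,\infty]$ be the supremum of the times $T$ such that the maps $X_t$, $t\le T$, have uniformly Lipschitz inverses. This is the lifespan of the solution of (1.2) with Lipschitz velocity. That solution is given by $\rho(t)=(X_t)_\#\rho_0$ and $u(t,X_t)=e^{-\lambda t}u_0$.

### 1.1. Previous results

Write $e^\varepsilon(t)=\int\rho^\varepsilon|u^\varepsilon-u|^2dx$, and let $d_{BL}$ be the bounded Lipschitz distance.

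- Kang and Vasseur [8] proved $e^\varepsilon\le C\sqrt\varepsilon$ and weak convergence of the moments of $f^\varepsilon$. They assume that the initial density, mean velocity and kinetic energy are within $O(\sqrt\varepsilon)$ of those of $\rho_0\delta_{v=u_0}$.
- Figalli and Kang [6] proved $e^\varepsilon+W_2^2(\rho^\varepsilon,\rho)\le C\varepsilon$ for data prepared to order $\varepsilon$. They work on the torus and include a Cucker–Smale force.
- Carrillo, Choi and Jung [3] proved $e^\varepsilon+d_{BL}^2(\rho^\varepsilon,\rho)\le C\sqrt\varepsilon$ for Lipschitz $u$ and further nonlocal forces, with data prepared to order $\sqrt\varepsilon$.

Related alignment models are treated in [2, 12]. Jabin and Rey [7] treat a different operator, for one-dimensional granular gases.

The three results above require the initial velocity variance to tend to zero. They therefore exclude every nonzero integrable datum that is independent of $\varepsilon$. They also give only weak convergence of the density. To my knowledge, neither restriction has previously been removed for (1.1).

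### 1.2. Admissible solutions

A *weak solution* is a nonnegative distributional solution, weakly continuous in time with values in $L^1$, such that $\iint|v|^2f$ is locally bounded in time. For a vector field $b(t,x)$ set
$$
\mathcal D_b=\partial_t+v\cdot\nabla_x+(b/\varepsilon-\kappa v)\cdot\nabla_v.
$$
Then (1.1) is the linear equation $\mathcal D_bf=d\kappa f$, written in divergence form, with $b=u_f$.

A *comparison function* is a positive, locally Lipschitz function $g$ on some $[0,T]\times\mathbb R^{2d}$ with $|\nabla_{x,v}\log g|\le C$ and $|\partial_t\log g|\le C(1+|v|)$. We call a weak solution *admissible* if, with $b=u_f$,
$$
\iint(f-g)_+(t)\le\iint(f-g)_+(0)+\int_0^t\!\!\iint\min(f,g)\,\big|\mathcal D_b\log g-d\kappa\big| \tag{1.3}
$$
for every comparison function $g$ and every $t\le T$.

This condition is in the spirit of Kruzhkov [10]. It holds automatically for the linear equation when $b$ is bounded and Lipschitz in $x$. Indeed, if $Z_t$ is the characteristic flow, then
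$$
\iint(f-g)_+(t)=\iint\big(f(0)-e^{-d\kappa t}g(t,Z_t)\big)_+ .
$$
The time derivative is $-\iint\mathbf 1_{\{f>g\}}\,g\,(\mathcal D_b\log g-d\kappa)$, which gives (1.3).

Admissible solutions exist under the same hypotheses as the weak solutions of Karper, Mellet and Trivisa [9] used in [8].

**Proposition 1.** *Every $0\le f_0\in L^1\cap L^\infty$ with $\iint|v|^2f_0<\infty$ is the initial datum of a global admissible solution.*

### 1.3. New results

**Theorem A (unprepared data).** *Let $0\le f_0\in L^1(\mathbb R^{2d})$ and $\rho_0=\rho_{f_0}$. Let $f^\varepsilon$ be admissible solutions such that, for some $\gamma>0$,*
$$
f^\varepsilon(0)\to f_0\ \text{ in }L^1,\qquad \sup_\varepsilon\iint e^{\gamma|v|}f^\varepsilon(0)<\infty .
$$
*Assume that $f_0(x,\cdot)\in BV(\mathbb R^d)$ for a.e. $x$, and that $j_{f_0}=\rho_0u_0$ with $u_0\in W^{1,\infty}$. Then for every $T<T_*$, uniformly on $[0,T]$,*
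$$
\int\rho^\varepsilon|u^\varepsilon-u|^2dx\to0,\qquad d_{BL}(\rho^\varepsilon,\rho)\to0, \tag{1.4}
$$
$$
\iint|v-u|^2f^\varepsilon(t)-e^{-2\kappa t}\iint|v-u_0|^2f_0\to0. \tag{1.5}
$$

One may take $f^\varepsilon(0)=f_0$. Vacuum is allowed, $\rho_0$ need only be integrable, and the $BV$ norm need not be bounded or integrable in $x$. Examples include local Maxwellians with any integrable density, any bounded positive measurable temperature, and mean velocity in $W^{1,\infty}$.

By Cauchy–Schwarz, (1.4) and (1.5) imply all the weak convergences in the main theorem of [8]. These are the convergences of $\rho^\varepsilon$, $\rho^\varepsilon u^\varepsilon$, $\rho^\varepsilon u^\varepsilon\otimes u^\varepsilon$, $\int|v|^2f^\varepsilon dv$ and $\int\psi(v)f^\varepsilon dv$, for Lipschitz $\psi$, as measures on $[0,T]\times\mathbb R^d$.

For the second theorem we make the following assumption.

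**(H)** The field $u_0$ is smooth and bounded with all its derivatives. The function $G_0(x,w)\ge0$ is smooth, vanishes for $|w|\ge R_0$, and satisfies $\int wG_0\,dw=0$. Its density $\rho_0=\int G_0\,dw$ is positive and integrable, and $|\partial^\alpha_{x,w}G_0|\le C_\alpha\rho_0(x)$ for every $\alpha$.

An example is $G_0=(1+|x|^2)^{-d}\chi(w)$ with $\chi$ an even bump function. We take the data
$$
f^\varepsilon(0,x,v)=\sigma^{-d}G_0\Big(x,\frac{v-u_0(x)}\sigma\Big),\qquad 0<\sigma\le1. \tag{1.6}
$$
The choice $\sigma=1$ gives a fixed datum, and $\sigma\to0$ gives well-prepared data. Define
$$
\bar G(t,X_t(y),w)=G_0(y,J_t(y)w),\qquad a_0=\frac1{\rho_0}\nabla_x\cdot\int w\otimes w\,G_0\,dw .
$$

**Theorem B (strong convergence and exact rate).** *Assume (H) and let $T<T_*$. There is $\varepsilon_0>0$ such that, for all $\varepsilon\le\varepsilon_0$ and $\sigma\in(0,1]$, the admissible solution with datum (1.6) is unique and smooth on $[0,T]$. On this interval the following hold, with constants independent of $\varepsilon$ and $\sigma$.*

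*(i) For every $\alpha$,*
$$
|\partial_x^\alpha(u^\varepsilon-u)|\le C_\alpha\sigma^2\varepsilon,\qquad |\partial_x^\alpha(\rho^\varepsilon-\rho)|\le C_\alpha\sigma^2\varepsilon\,\rho_0(x).
$$

*(ii) With $\delta(t)=\sigma e^{-\kappa t}$,*
$$
f^\varepsilon=\delta^{-d}G^\varepsilon\Big(t,x,\frac{v-u^\varepsilon}{\delta}\Big),\qquad |\partial^\alpha_{x,w}(G^\varepsilon-\bar G)|\le C_\alpha\sigma\varepsilon\,\rho_0(x).
$$

*(iii) Uniformly in $t$ and $y$,*
$$
(u^\varepsilon-u)(t,X_t(y))=-\frac{\sigma^2\varepsilon}{2}(1-e^{-2\kappa t})e^{-\lambda t}J_t(y)^{-1}a_0(y)+O(\sigma^2\varepsilon^2).
$$
*Moreover, $a_0$ is never identically zero. Hence $e^\varepsilon(t)/(\sigma^4\varepsilon^2)$ has a finite positive limit for each $t\in(0,T]$.*

By (i), the flows of $u^\varepsilon$ and $u$ differ uniformly by $O(\sigma^2\varepsilon)$. For unit mass this gives $W_2^2(\rho^\varepsilon,\rho)\le C\sigma^4\varepsilon^2$. For data of the form (1.6), the orders of $e^\varepsilon$ compare as follows.

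| Initial variance $\sigma^2$ | Earlier upper bound | Exact order |
|---|---|---|
| $1$ | no convergence result | $\varepsilon^2$ |
| $\sqrt\varepsilon$ | $\sqrt\varepsilon$, as in [3, 8] | $\varepsilon^3$ |
| $\varepsilon$ | $\varepsilon$, as in [6] | $\varepsilon^4$ |

**Scope.** The well-prepared theory needs neither admissibility nor exponential moments (see Lemma 2). I do not know whether every weak solution is admissible. Nonlocal forces and times $t\ge T_*$ are not treated.

**Method.** The energy dissipation controls $v-u^\varepsilon$, but it does not prevent thermal energy from turning into small-scale oscillations of $u^\varepsilon$ during the initial layer. We exclude this by an $L^1$ stability estimate, closed by an argument of Yudovich type [13]. Section 6 shows that such oscillations can destroy the limit if the data converge only weakly.

Theorem B uses a velocity rescaling of the kind used in numerical work [4, 11]. The rescaled system loses a derivative. A good unknown in the sense of Alinhac [1] removes the loss, at the cost of a growth factor $\delta^{-A}$. The key point is that $A$ does not depend on the number of derivatives, so a finite induction eliminates this factor.

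## 2. Estimates for all weak solutions

Let $f$ be a weak solution, and let $\phi$ be locally Lipschitz with
$$
|\phi|+|\partial_t\phi|+(1+|v|)|\nabla_{x,v}\phi|\le C(1+|v|^2).
$$
Since $\int\rho_f|u_f|^2\le\iint|v|^2f$, cutoff and mollification give
$$
\iint\phi f(t)-\iint\phi f(s)=\int_s^t\!\!\iint f\,\mathcal D_{u_f}\phi. \tag{2.1}
$$
In particular, mass is conserved. The next lemma is a form of the known modulated energy argument [3, 6, 8].

**Lemma 2.** *Let $f$ be a weak solution.*

*(a) We have $\iint e^{\gamma|v|}f(t)\le\iint e^{\gamma|v|}f(0)$. If $f(0)$ is supported in $\{|v|\le R\}$, so is $f(t)$.*

*(b) Let $T<T_*$, let $L$ be the supremum of the operator norm of $Du$ up to time $T$, and set $E(t)=\iint|v-u|^2f(t)$. For $s\le t\le T$,*
$$
\int\rho_f|u_f-u|^2(t)\le E(t)\le e^{2L(t-s)}E(s),
$$
$$
d_{BL}(\rho_f(t),\rho(t))\le\|\rho_f(0)-\rho_0\|_{L^1}+C\|f(0)\|_{L^1}^{1/2}\int_0^tE^{1/2}.
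$$

*Proof.* (a) Let $\Psi(v)$ be convex, even and Lipschitz. Then $v\cdot\nabla\Psi\ge0$, and so
$$
\mathcal D_{u_f}\Psi\le\varepsilon^{-1}\big(\Psi(u_f)-\Psi(v)\big).
$$
By (2.1) and Jensen's inequality, $\iint\Psi f$ is nonincreasing. Take $\Psi=(|v|-R)_+$, or let $\Psi$ increase to $e^{\gamma|v|}$.

(b) The first inequality is Jensen's. By (1.2),
$$
\mathcal D_{u_f}(v-u)=\frac{u_f-v}\varepsilon-(\lambda+Du)(v-u).
$$
Also $\int(v-u)\cdot(u_f-v)f\,dv=-\int|v-u_f|^2f\,dv\le0$. Hence $E'\le2LE$.

Finally, for bounded Lipschitz $\psi$, use $\phi(s,x)=\psi(X_t(X_s^{-1}x))$ in (2.1). Then $\mathcal D_{u_f}\phi=(v-u)\cdot\nabla_x\phi$ and $\int\phi(0)\rho_0=\int\psi\rho(t)$. Cauchy–Schwarz gives the last estimate. ∎

## 3. The initial layer and Theorem A

We use the fast time $s=\kappa t$. Define
$$
\bar f(s,x,v)=e^{ds}f_0\big(x,u_0(x)+e^s(v-u_0(x))\big).
$$
This function has density $\rho_0$ and momentum $\rho_0u_0$ for every $s$.

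**Proposition 3.** *Under the hypotheses of Theorem A, for every $S>0$,*
$$
\sup_{0\le s\le S}\|f^\varepsilon(s/\kappa)-\bar f(s)\|_{L^1}\to0 .
$$

*Proof.* We may assume $f_0\ne0$ and work along a sequence $\varepsilon\to0$. Regard $f=f^\varepsilon$ and its moments as functions of $s$, and put $U=u^\varepsilon-u_0$. The exponential moment bound passes to $f_0$ by Fatou's lemma. With Lemma 2(a) and Jensen's inequality, it gives, for $M\ge1$,
$$
\int_{|U|>M}\rho^\varepsilon|U|+\iint_{|v-u_0|>M}|v-u_0|(f+\bar f)\le Ce^{-\gamma M/2}. \tag{3.1}
$$

**Step 1: localization.** Choose $K$ and a compact set $\Omega$ with $\int_\Omega\rho_0>0$ such that
$$
|D_vf_0(x,\cdot)|(\mathbb R^d)\le K\rho_0(x)\qquad\text{for }x\in\Omega .
$$
The left side is measurable and finite a.e. Thus $\int_{\Omega^c}\rho_0$ can be made arbitrarily small by a suitable choice of $K$ and $\Omega$. Set
$$
\Delta_\varepsilon(s)=\int_\Omega\!\int|f-\bar f|,\qquad \Delta(s)=\limsup_{\varepsilon\to0}\sup_{s'\le s}\Delta_\varepsilon(s').
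$$
Conservation of mass gives
$$
\|f-\bar f\|_{L^1}\le2\Delta_\varepsilon+2\int_{\Omega^c}\rho_0+\|f^\varepsilon(0)-f_0\|_{L^1}.
$$
It therefore suffices to show that $\Delta(S)=0$. Below, $C$ may depend on $K$ and $S$, but not on $\varepsilon$, $M$ or the mollification parameters.

We have
$$
\Delta_\varepsilon=2\iint(\mathbf 1_\Omega\bar f-f)_++\int_\Omega(\rho^\varepsilon-\rho_0). \tag{3.2}
$$
Using $\phi=(1-N\operatorname{dist}(x,\Omega))_+$ in (2.1) gives $\int_\Omega\rho^\varepsilon(s)\le\int\phi\rho^\varepsilon(0)+CN\varepsilon$. Let $\varepsilon\to0$ and then $N\to\infty$. Since $\Omega$ is closed,
$$
\limsup_{\varepsilon\to0}\sup_{s\le S}\int_\Omega(\rho^\varepsilon-\rho_0)\le0. \tag{3.3}
$$

**Step 2: a comparison function.** Let $\zeta_r(z)=c_dr^{-d}e^{-|z|/r}$ have integral one. For $0<r,\eta\le1$, put
$$
h(x,w)=\mathbf 1_\Omega(x)f_0(x,u_0(x)+w),\qquad \tilde h=h*\big(\zeta_\eta(x)\zeta_r(w)\big),
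$$
$$
g(s,x,v)=e^{ds}\tilde h\big(x,e^s(v-u_0(x))\big).
$$
Then $\tilde h>0$, $|\nabla_x\tilde h|\le\tilde h/\eta$ and $|\nabla_w\tilde h|\le\tilde h/r$. Hence $g$ is a comparison function. For $s\le S$,
$$
|\nabla_v\log g|\le C/r,\qquad \int|\nabla_vg|\,dv\le C\,\zeta_\eta*(\mathbf 1_\Omega\rho_0), \tag{3.4}
$$
$$
\|g-\mathbf 1_\Omega\bar f\|_{L^1}=\|\tilde h-h\|_{L^1}\le Cr+\omega(\eta). \tag{3.5}
$$
Here $\omega(\eta)$ denotes a quantity, independent of $\varepsilon,r,M$, that tends to zero with $\eta$. The second bound in (3.4) and the term $Cr$ in (3.5) use the $BV$ bound on $\Omega$.

For $w=e^{\kappa t}(v-u_0(x))$ we compute
$$
\mathcal D_{u^\varepsilon}w=e^{\kappa t}\big(U/\varepsilon-\lambda u_0-(v\cdot\nabla)u_0\big).
$$
Therefore
$$
|\mathcal D_{u^\varepsilon}\log g-d\kappa|\le\varepsilon^{-1}|U||\nabla_v\log g|+C_{r,\eta}(1+|v|).
$$
The masses of $f$ and $g$ are constant in time, so (1.3) also holds with $(g-f)_+$ in place of $(f-g)_+$. Since $1/\kappa\le\varepsilon$, we obtain
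$$
\iint(g-f)_+(s)\le\iint(g-f)_+(0)+C_{r,\eta}\varepsilon+\int_0^sI, \tag{3.6}
$$
where $I=\iint\min(f,g)|U||\nabla_v\log g|$. By (3.5), the initial term is at most $Cr+\omega(\eta)+\|f^\varepsilon(0)-f_0\|_{L^1}$.

**Step 3: the nonlinear term.** Bound $\min(f,g)$ by $g$ where $|U|\le M$, and by $f$ elsewhere. By (3.1) and (3.4),
$$
I\le C\int_{\Omega\cap\{|U|\le M\}}\rho_0|U|+M\omega(\eta)+Cr^{-1}e^{-\gamma M/2}.
$$
Next use the identity
$$
\rho_0U=(\rho_0-\rho^\varepsilon)U+\int(v-u_0)(f-\bar f)\,dv .
$$
Splitting the last integral at $|v-u_0|=M$ and using (3.1), we find
$$
\int_{\Omega\cap\{|U|\le M\}}\rho_0|U|\le2M\Delta_\varepsilon+Ce^{-\gamma M/2}.
$$

Insert these bounds in (3.6), and use (3.2), (3.3) and (3.5). Let $\varepsilon\to0$, applying Fatou's lemma to the uniformly bounded functions $\Delta_\varepsilon$. Then let $\eta\to0$, and choose $r=e^{-\gamma M/4}$. The result is
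$$
\Delta(s)\le Ce^{-\gamma M/4}+CM\int_0^s\Delta\qquad\text{for all }s\le S,\ M\ge1. \tag{3.7}
$$

**Step 4: conclusion.** We have $\Delta(0)=0$. If $\Delta$ vanishes on $[0,s_0]$, then (3.7) and Gronwall's lemma give
$$
\Delta(s)\le C\exp\big(-\gamma M/4+CM(s-s_0)\big),\qquad s_0\le s\le S.
$$
Letting $M\to\infty$ shows that $\Delta$ vanishes up to $\min\{S,s_0+\gamma/(8C)\}$. The step length does not depend on $s_0$, so $\Delta(S)=0$. ∎

**Proof of Theorem A.** Put $E^\varepsilon=\iint|v-u|^2f^\varepsilon$ and $E_0=\iint|v-u_0|^2f_0$, and fix $S$. On $[0,S/\kappa]$ we have $|u-u_0|\le C\varepsilon$. Proposition 3 and (3.1) give, uniformly on this interval,
$$
E^\varepsilon(t)=e^{-2\kappa t}E_0+o(1),\qquad \int\rho^\varepsilon|u^\varepsilon-u_0|\le\iint|v-u_0||f^\varepsilon-\bar f|=o(1).
$$
Since $\int\rho^\varepsilon|u^\varepsilon-u_0|^3$ is bounded, Cauchy–Schwarz also gives $e^\varepsilon=o(1)$ there.

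On $[S/\kappa,T]$, Lemma 2(b) gives
$$
e^\varepsilon\le E^\varepsilon\le e^{2LT}\big(e^{-2S}E_0+o(1)\big).
$$
Let $\varepsilon\to0$ and then $S\to\infty$. This proves (1.5) and the first part of (1.4). In particular $\int_0^T(E^\varepsilon)^{1/2}\to0$, and Lemma 2(b) gives the second part of (1.4). ∎

## 4. Proof of Theorem B

For functions of $x$, or of $x$ and a velocity variable, set
$$
|\phi|_k=\max_{|\alpha|\le k}\sup|\partial^\alpha\phi|,\qquad \|\phi\|_k=\max_{|\alpha|\le k}\sup\frac{|\partial^\alpha\phi|}{\rho_0(x)}.
$$
By (H), $|\partial^\alpha\rho_0|\le C_\alpha\rho_0$. Hence $\|\phi\|_k$ is equivalent to $|\phi/\rho_0|_k$, and $\log\rho_0$ is Lipschitz. Since $\rho_0$ is also integrable, it is bounded.

The standard interpolation inequalities give
$$
|\phi|_p|\psi|_q\le C_k\big(|\phi|_i|\psi|_k+|\phi|_k|\psi|_i\big)\quad\text{if } i\le p,q\le k,\ \ p+q\le k+i. \tag{4.1}
$$
The same holds with weighted norms on either function. They also give $|1/\phi|_k\le C_k|\phi|_k$ when $\phi$ lies between two fixed positive constants.

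### 4.1. Local existence and uniqueness

Here $\varepsilon$ is fixed, and constants may depend on it. Let $f_{\rm in}\ge0$ be supported in $\{|v|\le R\}$, with all norms $\|f_{\rm in}\|_k$ finite and $\rho_{f_{\rm in}}\ge c\rho_0$. We claim that there is a smooth solution with the same properties, with $c/2$ in place of $c$, for a time depending only on $\varepsilon,R,c$ and $\|f_{\rm in}\|_1$.

Start from $f^{(0)}=f_{\rm in}$. Let $f^{(n+1)}$ solve the linear equation with drift $b_n=u_{f^{(n)}}$ and datum $f_{\rm in}$. Since $|b_n|\le R$, the velocity support stays in $\{|v|\le R\}$. Along characteristics in this set, $\rho_0$ changes by a factor at most $e^{Ct}$.

Suppose that $\|f^{(n)}\|_1\le2\|f_{\rm in}\|_1$ and $\rho_{f^{(n)}}\ge c\rho_0/2$. Then $|b_n|_1\le C$, so
$$
\|f^{(n+1)}(t)\|_1\le e^{Ct}\|f_{\rm in}\|_1,\qquad |\partial_t\rho_{f^{(n+1)}}|\le C\|f^{(n+1)}\|_1\,\rho_0 .
$$
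Both assumed bounds therefore propagate on a short interval independent of $n$. On that interval $|b_n|_k\le C_k\|f^{(n)}\|_k$. Differentiating the equation and using (4.1), and then subtracting successive equations, gives
$$
\|f^{(n+1)}(t)\|_k\le C_k+C_k\int_0^t\big(\|f^{(n+1)}\|_k+\|f^{(n)}\|_k\big),
$$
$$
\|(f^{(n+1)}-f^{(n)})(t)\|_0\le C\int_0^t\|f^{(n)}-f^{(n-1)}\|_0 .
$$
The iterates are thus bounded in every norm and converge in $\|\cdot\|_0$. By interpolation they converge in every norm, which proves the claim.

Now let $\tilde f$ be such a smooth solution, and let $f$ be an admissible solution with the same datum. By Lemma 2(a), $f$ is supported in $\{|v|\le R\}$. Use $g=\tilde f+\theta e^{d\kappa t}$ in (1.3) and let $\theta\downarrow0$. The masses of $f$ and $\tilde f$ are equal, so
$$
\tfrac12\|(f-\tilde f)(t)\|_{L^1}\le\frac1\varepsilon\int_0^t\!\!\iint|u_f-u_{\tilde f}||\nabla_v\tilde f|\le C\int_0^t\!\!\int\rho_{\tilde f}|u_f-u_{\tilde f}|.
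$$
Moreover $\rho_{\tilde f}(u_{\tilde f}-u_f)=\int(v-u_f)(\tilde f-f)\,dv$, and $|v-u_f|\le2R$ on the supports. Gronwall's lemma gives $f=\tilde f$.

### 4.2. The rescaled system

Consider the smooth solution with datum (1.6). Write $b=u^\varepsilon$, and define $G=G^\varepsilon$ by the identity in (ii). Then $\int G\,dw=\rho^\varepsilon$ and $\int wG\,dw=0$. The momentum equation is
$$
\partial_tb+b\cdot\nabla b+\lambda b=-\delta^2a,\qquad a=\frac1{\rho^\varepsilon}\nabla_x\cdot\int w\otimes w\,G\,dw . \tag{4.2}
$$
For $w=(v-b)/\delta$, it gives $\mathcal D_bw=\delta a-(w\cdot\nabla)b$. Thus (1.1) becomes $\mathcal TG=0$, where
$$
\mathcal T=\partial_t+V\cdot\nabla_x+F\cdot\nabla_w,\qquad V=b+\delta w,\qquad F=\delta a-(w\cdot\nabla)b .
$$
Equation (4.2) can also be written as
$$
\mathcal Tb=-\lambda b-\delta F. \tag{4.3}
$$

The matrices $J_t$ and $Du(t,X_t)=e^{-\lambda t}Du_0\,J_t^{-1}$ commute, so $\partial_tJ_t=J_t\,Du(t,X_t)$. It follows that
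$$
\partial_t\bar G+u\cdot\nabla_x\bar G-\big((w\cdot\nabla)u\big)\cdot\nabla_w\bar G=0. \tag{4.4}
$$
On $[0,T]$ the displacement $X_t(y)-y$ is bounded. Hence all the norms $|u|_k$, $\|\rho\|_k$ and $\|\bar G\|_k$ are bounded, and $\rho/\rho_0$ is bounded below. With $L$ as in Lemma 2, $\bar G$ vanishes for $|w|\ge R_0e^{LT}$.

Fix $\Lambda$ so large that, on $[0,T]$,
$$
|u|_2+\|\bar G\|_2\le\Lambda/4,\qquad \rho\ge4\rho_0/\Lambda,\qquad (R_0+1)e^{(L+1)T}\le\Lambda/2 .
$$
We work on an interval $[0,t_1]\subset[0,T]$ on which the smooth solution exists and
$$
|b|_2+\|G\|_2\le\Lambda,\qquad \rho^\varepsilon\ge\rho_0/\Lambda,\qquad G=0\ \text{ for }|w|\ge\Lambda. \tag{4.5}
$$
From now on, constants depend on $\Lambda,T,\lambda,G_0,u_0$, but not on $\varepsilon,\sigma,t_1$. **Constants without a subscript are also independent of the differentiation order $k$.**

By (4.1) and (4.5), $|a|_p\le C_p\|G\|_{p+1}$. Hence, on $\{|w|\le\Lambda\}$,
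$$
|\partial^\beta F|\le C_p\big(\delta\|G\|_{p+1}+|b|_{p+1}\big),\qquad |\beta|\le p. \tag{4.6}
$$

Along characteristics of $\mathcal T$ we have $|\dot w|\le C(1+|w|)$. A characteristic that meets $\{|w|\le\Lambda\}$ therefore satisfies $|w|+|\dot x|\le C$ throughout $[0,t_1]$. The weight $\rho_0$ changes along it by a bounded factor. Thus, for $H$ supported in $\{|w|\le\Lambda\}$,
$$
\|H(t)\|_0\le C\|H(0)\|_0+C\int_0^t\|\mathcal TH\|_0 . \tag{4.7}
$$

### 4.3. Uniform regularity

**Lemma 4.** *Under (4.5) there is an integer $A\ge1$, independent of $k,\varepsilon,\sigma$, such that for all $k\ge2$,*
$$
N_k:=\|G\|_k+\delta^{-1}|b|_k\le C_k\delta^{-A}.
$$

*Proof.* For a multi-index $\alpha$ in $(x,w)$ with $|\alpha|\le k$, define
$$
H_\alpha=\partial^\alpha G-\delta^{-1}\partial^\alpha b\cdot\nabla_wG .
$$
If $\alpha$ contains a $w$-derivative, then $H_\alpha=\partial^\alpha G$. Otherwise, the identity $\int wG\,dw=0$ and an integration by parts give
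$$
\int wH_\alpha\,dw=\delta^{-1}\rho^\varepsilon\,\partial^\alpha b .
$$
By (4.5), this bounds first $\delta^{-1}|\partial^\alpha b|_0$, and then $\|\partial^\alpha G\|_0$, by $C\|H_\alpha\|_0$. Consequently
$$
C^{-1}N_k\le\max_{|\alpha|\le k}\|H_\alpha\|_0\le CN_k . \tag{4.8}
$$

For $\alpha\ne0$, put
$$
\mathcal C_\alpha=[\partial^\alpha,V\cdot\nabla_x],\qquad Q_\alpha=\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta F\cdot\nabla_w\partial^{\alpha-\beta}G .
$$
Differentiating $\mathcal TG=0$ and (4.3) gives
$$
\mathcal T\partial^\alpha G=-\partial^\alpha F\cdot\nabla_wG-\mathcal C_\alpha G-Q_\alpha, \tag{4.9}
$$
$$
\mathcal T\partial^\alpha b=-\lambda\partial^\alpha b-\delta\,\partial^\alpha F-\mathcal C_\alpha b .
$$
The terms containing $\partial^\alpha F$ cancel in $\mathcal TH_\alpha$. Since $\mathcal T\delta^{-1}=\kappa\delta^{-1}$ and $\kappa-\lambda=1/\varepsilon$, we obtain
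$$
\begin{aligned}
\mathcal TH_\alpha={}&-\varepsilon^{-1}\delta^{-1}\partial^\alpha b\cdot\nabla_wG-\mathcal C_\alpha G-Q_\alpha\\
&+\delta^{-1}(\mathcal C_\alpha b)\cdot\nabla_wG-\delta^{-1}\partial^\alpha b\cdot\mathcal T\nabla_wG .
\end{aligned}\tag{4.10}
$$

For $\beta\ne0$ we have $|\partial^\beta V|\le1+|b|_{|\beta|}$. So (4.1) with $i=1$ gives
$$
\|\mathcal C_\alpha G\|_0\le C_k(\|G\|_k+|b|_k),\qquad |\mathcal C_\alpha b|_0\le C_k|b|_k . \tag{4.11}
$$
By (4.6) and (4.1) with $i=2$,
$$
\|Q_\alpha\|_0\le C_k\sum_{p=1}^{k-1}\big(\|G\|_{p+1}+|b|_{p+1}\big)\|G\|_{k+1-p}\le C_k(\|G\|_k+|b|_k). \tag{4.12}
$$
Also $\|\mathcal T\nabla_wG\|_0\le C$, by (4.9) with $|\alpha|=1$ and (4.5).

The first term of (4.10) is the only one containing $\varepsilon^{-1}$. Its norm is at most $C\kappa N_k$, with $C$ independent of $k$. Hence
$$
\|\mathcal TH_\alpha\|_0\le(C\kappa+C_k)N_k .
$$
For $\alpha=0$, (4.10) holds with $\mathcal C_0=0$ and $Q_0=-F\cdot\nabla_wG$, so the same bound is valid.

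Now (4.7) and (4.8) give an integer $A\ge1$, independent of $k$, such that
$$
N_k(t)\le CN_k(0)+(A\kappa+C_k)\int_0^tN_k .
$$
Since $N_k(0)\le C_k/\sigma$, we conclude that $N_k\le C_k\sigma^{-1}e^{A\kappa t}\le C_k\delta^{-A}$. ∎

**Lemma 5.** *Under (4.5), $M_k:=\|G\|_k+|b|_{k+1}\le C_k$ for all $k\ge2$.*

*Proof.* By (4.6), (4.9), (4.11) and (4.12),
$$
\|\mathcal T\partial^\alpha G\|_0\le C_k(M_k+\delta M_{k+1}),\qquad |\alpha|\le k .
$$
Differentiating (4.2) and using (4.1) gives
$$
|(\partial_t+b\cdot\nabla)\partial^\alpha b|_0\le C_k(M_k+\delta^2M_{k+2}),\qquad |\alpha|\le k+1 .
$$
Integrating along characteristics, we get
$$
M_k(t)\le C_k+C_k\int_0^t\big(M_k+\delta M_{k+1}+\delta^2M_{k+2}\big). \tag{4.13}
$$

Suppose that, for some integer $j\ge1$, we have $M_k\le C_k\delta^{-j}$ for all $k$. Then the last two terms in the integral are at most $C_k\delta^{1-j}$. The function $\delta^{1-j}$ is nondecreasing in time and at least one. Gronwall's lemma therefore gives $M_k\le C_k\delta^{-(j-1)}$ for all $k$.

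Since $M_k\le N_{k+1}$, Lemma 4 provides the case $j=A$. After $A$ steps we reach $j=0$. ∎

### 4.4. Convergence and continuation

Let $z=b-u$. By (1.2), (4.2), (4.4) and the continuity equation,
$$
\begin{aligned}
\partial_tz+b\cdot\nabla z+(Du+\lambda)z&=-\delta^2a,\\
\partial_t(\rho^\varepsilon-\rho)+\nabla\cdot\big((\rho^\varepsilon-\rho)b\big)&=-\nabla\cdot(\rho z),\\
\mathcal T(G-\bar G)&=-(z+\delta w)\cdot\nabla_x\bar G-\big(\delta a-(w\cdot\nabla)z\big)\cdot\nabla_w\bar G .
\end{aligned}
$$
All three differences vanish at $t=0$. By Lemma 5, the coefficients and all their $(x,w)$-derivatives are uniformly bounded on $\{|w|\le\Lambda\}$. Moreover $\int_0^\infty\delta\le\sigma\varepsilon$ and $\int_0^\infty\delta^2\le\sigma^2\varepsilon$. Differentiate the three equations in turn and integrate along characteristics. This gives
$$
|z|_k+\|\rho^\varepsilon-\rho\|_k\le C_k\sigma^2\varepsilon,\qquad \|G-\bar G\|_k\le C_k\sigma\varepsilon . \tag{4.14}
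$$

Along characteristics we now have $|\dot w|\le(L+C\varepsilon)|w|+C\delta$. So $G$ is supported in
$$
|w|\le(R_0+C\varepsilon)e^{(L+C\varepsilon)T}.
$$
Together with (4.14), this shows that (4.5) holds with $\Lambda/2$ in place of $\Lambda$ when $\varepsilon\le\varepsilon_0$. Here $\varepsilon_0$ does not depend on $\sigma$ or $t_1$.

For fixed $\varepsilon$ and $\sigma$, (4.5) bounds $\|f^\varepsilon\|_1$ from above and $\rho^\varepsilon/\rho_0$ from below. The velocity support remains in $\{|v|\le|u_0|_0+R_0\}$. Section 4.1 thus continues the solution by a fixed time step. The improved bounds hold at $t=0$, and whenever they hold, (4.5) persists a little longer by continuity. Hence the solution exists and satisfies (4.5) on all of $[0,T]$. Now (4.14) proves (i) and (ii). Uniqueness was shown in Section 4.1.

### 4.5. The exact rate

Lemma 5 and $\mathcal TG=0$ give $\|\partial_tG\|_1\le C$. Therefore $|a(t,X_t(y))-a_0(y)|\le Ct$. Using $\partial_tJ_t=J_t\,Du(t,X_t)$ and the equation for $z$, we obtain
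$$
\begin{aligned}
\frac d{dt}\big[e^{\lambda t}J_t\,z(t,X_t)\big]&=-e^{\lambda t}J_t\,(\delta^2a+z\cdot\nabla z)(t,X_t)\\
&=-\delta^2a_0+O(t\delta^2+\sigma^4\varepsilon^2).
\end{aligned}
$$
We have
$$
\int_0^t\delta^2=\frac{\sigma^2(1-e^{-2\kappa t})}{2\kappa},\qquad \int_0^\infty t\delta^2\,dt\le\sigma^2\varepsilon^2,\qquad \frac1\kappa=\varepsilon+O(\varepsilon^2).
$$
Integration gives the expansion in (iii).

Suppose that $a_0\equiv0$. Then the integrable matrix field $\Pi=\int w\otimes w\,G_0\,dw$ is divergence free. Test with $x\chi(x/N)$, where $\chi$ is a cutoff equal to one near zero, and let $N\to\infty$. This gives $\iint|w|^2G_0=\int\operatorname{tr}\Pi=0$, which is impossible. Hence, for $t\in(0,T]$,
$$
\lim_{\varepsilon\to0}\frac{e^\varepsilon(t)}{\sigma^4\varepsilon^2}=\frac{e^{-2\lambda t}}4\int|J_t^{-1}a_0|^2\rho_0\,dy>0 .
$$
Theorem B is proved. ∎

## 5. Existence of admissible solutions

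We prove Proposition 1, with $\varepsilon$ fixed. The regularization and compactness follow the approach of [9]. The additional point is that (1.3) survives weak limits.

We use the following averaging lemma of DiPerna and Lions [5].

*If $f_n$ and $h_n$ are bounded in $L^2_{\rm loc}$ and $(\partial_t+v\cdot\nabla_x)f_n=\nabla_v\cdot h_n$, then $\int f_n\psi\,dv$ is relatively compact in $L^2_{\rm loc}$ for every $\psi\in C_c^\infty(\mathbb R^d)$.*

**Step 1: compactness.** Suppose that $f_n\ge0$ solves the linear equation with drift $b_n$ and datum $f_0$, and satisfies (1.3) with $b=b_n$. Suppose also that, for each $T$,
$$
f_n\le e^{d\kappa t}\|f_0\|_{L^\infty},\qquad \sup_n\sup_{t\le T}\iint(1+|v|^2+|b_n|^2)f_n<\infty. \tag{5.1}
$$
The energy bound gives tightness in $v$. Testing with spatial cutoffs gives tightness in $x$. The equation gives equicontinuity in time against test functions. Along a subsequence, therefore, $f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$, and $f$ is weakly continuous.

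By (5.1), both $f_n$ and $(b_n/\varepsilon-\kappa v)f_n$ are bounded in $L^2((0,T)\times\mathbb R^{2d})$. The averaging lemma and the moment bounds give
$$
(\rho_{f_n},j_{f_n})\to(\rho_f,j_f)\quad\text{in }L^1((0,T)\times\mathbb R^d),
$$
and a.e. after a further extraction.

**Step 2: passage to the limit.** Assume in addition that $b_n\to b$ a.e. on $\{\rho_f>0\}$. We claim that $f$ solves the linear equation with drift $b$ and satisfies (1.3).

Let $b^M=b\mathbf 1_{\{|b|\le M\}}$. For measurable $B\subset(0,T)\times\mathbb R^d$, (5.1) gives
$$
\int_B\rho_{f_n}|b_n-b^M|\le C_M\Big(\int_B\rho_{f_n}\Big)^{1/2}.
$$
So these integrands are uniformly integrable and tight, and their integrals over $\{\rho_f=0\}$ tend to zero. By Vitali's theorem and Fatou's lemma,
$$
\lim_n\int_0^T\!\!\int\rho_{f_n}|b_n-b^M|=\int_0^T\!\!\int\rho_f|b-b^M|\le C/M .
$$
We may thus replace both $b_n$ and $b$ by $b^M$, in the weak formulation and in (1.3), with limiting error $O(1/M)$. For (1.3) this uses $\min(f_n,g)\le f_n$ and $|\nabla_v\log g|\le C$.

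With the drift $b^M$ fixed, the weak formulation passes to the limit. The left side of (1.3) is convex and continuous in $f(t)\in L^1$, hence weakly lower semicontinuous. The last term of (1.3) is concave and continuous in $f\in L^1((1+|v|)\,dt\,dx\,dv)$, hence weakly upper semicontinuous. Letting $n\to\infty$ and then $M\to\infty$ proves the claim.

**Step 3: construction.** For $\theta>0$ put
$$
B_\theta[f]=\frac{j_f}{\rho_f+\theta+\theta|j_f|},
$$
extended by zero to negative times. Then $|B_\theta[f]|\le\min(1/\theta,|u_f|)$.

Let $\varphi_\eta$ be a space-time mollifier supported in $\{\eta\le t\le2\eta,\ |x|\le\eta\}$, and consider the drift $b=\varphi_\eta*B_\theta[f]$. It is smooth with bounded derivatives, and at time $t$ it depends only on $f$ up to time $t-\eta$. The equation with this drift can therefore be solved by characteristics on successive intervals of length $\eta$.

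These solutions satisfy (1.3) by Section 1.2. They satisfy (5.1) uniformly in $\eta$, because $|b|\le1/\theta$. As $\eta\to0$, Step 1 gives a limit $f_\theta$. The drifts converge to $B_\theta[f_\theta]$ in $L^1_{\rm loc}$, and a.e. along a subsequence. By Step 2, $f_\theta$ satisfies the equation and (1.3) with drift $B_\theta[f_\theta]$.

Since $|B_\theta[f_\theta]|\le|u_{f_\theta}|$,
$$
\frac d{dt}\iint|v|^2f_\theta\le\frac2\varepsilon\Big(\int\rho_{f_\theta}|u_{f_\theta}|^2-\iint|v|^2f_\theta\Big)\le0 .
$$
So (5.1) holds uniformly in $\theta$. Let $\theta\to0$. Step 1 gives a limit $f$, and $B_\theta[f_\theta]\to u_f$ a.e. on $\{\rho_f>0\}$. By Step 2, $f$ is an admissible solution of (1.1). ∎

## 6. Weak convergence of the data does not suffice

**Proposition 6.** *Let $d\ge2$ and $\lambda=0$. Let $\mu_0$ be a compactly supported probability measure on $\mathbb R^{2d}$, and let $\mu_t$ be its image under $(x,v)\mapsto(x+tv,v)$. There are global smooth admissible solutions of (1.1) with*
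$$
W_\infty(f^\varepsilon(t),\mu_t)\le C\varepsilon(1+t)\qquad\text{for all }t\ge0 .
$$

*Proof.* Take $b=-x/(2\varepsilon)$ and put $y=x+2\varepsilon v$. The characteristics satisfy
$$
\dot x=\frac{y-x}{2\varepsilon},\qquad \dot y=-\frac{x+y}{2\varepsilon},
$$
so $e^{t/\varepsilon}(|x|^2+|y|^2)$ is conserved. Let $0\le\Phi\in C_c^\infty((-1,1))$ with $\Phi(0)>0$. Then
$$
q(t,x,v)=c\,e^{dt/\varepsilon}\,\Phi\big(r^{-2}e^{t/\varepsilon}(|x|^2+|x+2\varepsilon v|^2)\big)
$$
solves the linear equation with drift $b$. It is even in $y$, so its mean velocity is $b$ wherever its density is positive. Hence $q$ solves (1.1). Choose $c$ so that $q$ has mass one. Its support lies in $\{|x|\le r,\ |v|\le r/\varepsilon\}$.

Approximate $\mu_0$ within $\varepsilon$ in $W_\infty$ by a finite sum $\sum m_i\delta_{(x_i,v_i)}$. Since $d\ge2$, an arbitrarily small perturbation makes $x_i-x_j$ and $v_i-v_j$ linearly independent for all $i\ne j$. The points $x_i+tv_i$ then stay a positive distance apart for all time.

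For sufficiently small $r\le\varepsilon^2$, the terms of
$$
f^\varepsilon=\sum_im_i\,q(t,x-x_i-tv_i,v-v_i)
$$
have uniformly separated spatial supports. By Galilean invariance, $f^\varepsilon$ solves (1.1). Its mean velocity agrees, where the density is positive, with a bounded Lipschitz field. Thus $f^\varepsilon$ is admissible. The distance estimate follows from the support bound on $q$. ∎

Apply this to a compactly supported probability density $f_0$ satisfying the assumptions of Theorem A. The limit is the freely transported density, which is never monokinetic. So the $L^1$ convergence of the data in Theorem A cannot be replaced by convergence in any Wasserstein distance.
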